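# A short variational proof of the second-order correction to Einstein's viscosity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard-Varet and Mecherbet proved that a suspension of well-separated rigid spheres with volume fraction $\lambda$ obeys an effective Stokes equation up to an error $O(\lambda^{7/3})$, provided the pair interactions have a mean-field limit. We give a short, self-contained proof. It evaluates the energy of one piecewise constant trial stress, using two orthogonal projections in $L^2$ and the mean value formula for biharmonic functions. The same argument improves the error to $O(\lambda^{8/3})$, in the energy norm and for every force in $L^{6/5}$.

## 1. Introduction

### Setting

Let $\mathbb S$ be the space of symmetric trace-free $3\times3$ matrices, let $Dv$ be the symmetric gradient, and let
$$V=\{v\in L^6(\mathbb R^3)^3:\ \nabla v\in L^2,\ \operatorname{div}v=0\}.$$

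The particles are the balls $B_i=B(x_i,r)$, $1\le i\le n$, where $\lambda=\frac{4\pi}3nr^3$ is fixed. The centres depend on $n$ and stay in a fixed compact subset of an open ball $K$. Thus $\mathcal B_n=\bigcup_iB_i$ lies in $K$ for large $n$.

The velocity $u_n$ solves the Stokes equations with viscosity $\mu$ and force $g_n$ outside the particles. It is rigid on each particle, and the forces and torques on each particle balance. In weak form, $u_n$ is the element of $V_n=\{v\in V: Dv=0\text{ on }\mathcal B_n\}$ such that
$$2\mu\int Du_n:D\phi=\int g_n\cdot\phi\qquad\text{for all }\phi\in V_n.\tag{1}$$

The interaction kernel $\mathcal M$ acts on $A\in\mathbb S$ by
$$\mathcal MA=-Dk_A,\qquad k_A(x)=\frac{(Ax\cdot x)\,x}{|x|^5}.$$
In convolutions the derivative is distributional: $\mathcal M\star(fA)=-D(k_A*f)$. This is the meaning used in [1]; see the definition of $S_i^1$ in Section 3 and the energy identity in Section 4 there.

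The hypotheses are those of [1].

**(A0)** $\frac1n\sum_i\delta_{x_i}\rightharpoonup\rho\,dx$, with $\rho\in L^\infty$.

**(A1)** $|x_i-x_j|\ge cn^{-1/3}$ for $i\neq j$, with $c>0$ fixed.

**(A2)** There is a bounded field $\mu_2$ of symmetric linear maps of $\mathbb S$ such that, for all $f,h\in C_c^\infty(\mathbb R^3)$,
$$\frac{75\mu}{16\pi}\Big(\frac1{n^2}\sum_{i\ne j}\mathcal M(x_i-x_j)f(x_j)h(x_i)-\int\big(\mathcal M\star(\rho f)\big)\rho h\Big)\longrightarrow\int\mu_2fh .$$

Here (A2) is the assumption $\mu_{2,n}\to\mu_2(x)\delta_{x=y}$ of [1], tested only on products. Taking test functions supported away from the centres shows that $\rho$ and $\mu_2$ vanish outside $K$.

**Theorem.** *Assume (A0)–(A2). Let $\lambda>0$ and let $g_n\to g$ in $L^{6/5}(\mathbb R^3)$. Then $(u_n)$ is bounded in $V$, and every weak accumulation point $u_\lambda$ solves, for some pressure $p_\lambda$,*
$$-\operatorname{div}\Big(2\big[\mu+\tfrac52\mu\rho\lambda+\mu_2\lambda^2\big]Du_\lambda-p_\lambda I\Big)=g+R_\lambda,\qquad\operatorname{div}u_\lambda=0\quad\text{in }\mathbb R^3.\tag{2}$$
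*The remainder is $R_\lambda=-\operatorname{div}\Sigma_\lambda$, where $\Sigma_\lambda\in L^2(\mathbb R^3;\mathbb S)$ vanishes outside $K$ and*
$$\|\Sigma_\lambda\|_{L^2}\le C\min(\lambda^{8/3},\lambda^2)\,\|g\|_{L^{6/5}}.\tag{3}$$
*The constant $C$ depends only on $c$, $\|\rho\|_\infty$ and $\|\mu_2\|_\infty/\mu$.*

Since $\min(\lambda^{8/3},\lambda^2)\le\lambda^{7/3}$, Hölder's inequality on $K$ gives, for every $q\geq2$ and every $\phi\in\dot H^1\cap\dot W^{1,q}$,
$$|\langle R_\lambda,\phi\rangle|\le C|K|^{\frac12-\frac1q}\,\|g\|_{L^{6/5}}\ \lambda^{7/3}\,\|D\phi\|_{L^q}.$$
For $q\ge3$, this is the conclusion of [1, Theorem 1.1], which also assumes $g\in L^{3+\varepsilon}$.

### Previous work

Einstein's first-order term was justified under various separation assumptions in [3, 4, 5, 6]. Gérard-Varet and Hillairet [2] expanded the energy to second order for a constant applied strain. This identified $\int\mu_2$, conditionally on the existence of an effective model. Gérard-Varet and Mecherbet [1] then proved that the model exists.

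Höfer [7] obtained optimal convergence rates for the method of reflections. Duerinckx and Gloria [8] and Gérard-Varet [9] obtained expansions beyond first order under much weaker separation, but for stationary random suspensions. To my knowledge, [1] contains the only previous proof of the deterministic theorem.

That proof introduces an auxiliary fluid–particle problem for each test function and approximates its solution by two rounds of reflections. It estimates five error terms, using $L^q$ and Hölder bounds for singular integrals, a discrete Calderón–Zygmund inequality from [2], and sums of decaying kernels. A duality argument, which uses $g\in L^{3+\varepsilon}$, gains a further factor $\lambda^{1/2}$. Three more error terms connect the result to (A2).

### What is new

We replace that argument by two observations.

1. **The one-particle approximation is enough.** The solution operator is symmetric, so its quadratic form determines it. The error in this form is quadratic in the error of a trial field. Ignoring all interactions gives a trial field with error $O(\lambda^{3/2})$, and hence the form up to $O(\lambda^3)$. The effective equation then follows from $(1+T)(1-T+T^2)=1+T^3$.

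2. **The interactions can be bounded without summing the kernel.** After normalising by volume, the field induced on one particle by the others is exactly affine in the square of the radius. We therefore control it by two inflated configurations, for which it suffices that a projection has norm at most one.

The proof uses no second-order corrector, no $L^q$ theory, no lattice sums and no result from the literature on suspensions. The better exponent, the stronger norm and the weaker assumption on $g$ require no extra work.

Several ingredients are classical. The formulation by projections is used in [4, 7]. Piecewise constant trial stresses go back to Hashin and Shtrikman [10], and variational arguments give the first-order formula in [3] and [8, Chapter 2]. Lemma 1 is Eshelby's computation [11] for a ball, and Lemma 2 is the usual extension argument. An estimate of the strength of (6) is obtained in [7] by Calderón–Zygmund theory. Averaging over balls of the interparticle scale also appears in [1, Section 4]. All three lemmas are proved below.

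## 2. Notation and textbook facts

Dividing the equations by $\mu$, we assume $\mu=1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^3;\mathbb S)$, and $\|\cdot\|_\omega$ for the $L^2$ norm on a set $\omega$. Constants, including those in $O(\cdot)$, depend only on $c$, $\|\rho\|_\infty$ and $\|\mu_2\|_\infty$.

Since $\|\nabla v\|_{L^2}^2=2\|Dv\|^2$ on $V$, the space of strains $\mathcal E=\{Dv:v\in V\}$ is closed in $L^2$. We use two orthogonal projections:

- $P$ projects $L^2(\mathbb R^3;\mathbb S)$ onto $\mathcal E$.
- $Q_n$ projects $\mathcal E$ onto the orthogonal complement of $\{F\in\mathcal E:F=0\text{ on }\mathcal B_n\}$ in $\mathcal E$.

Besides de Rham's theorem and the density in $V$ of divergence-free $C_c^\infty$ fields (see [12]), we use two standard results, each on one fixed domain.

- *Korn's inequality.* For $v\in H^1(B(0,1))^3$ there is a rigid motion $m$ with $\|v-m\|_{H^1}\le C\|Dv\|_{L^2}$.
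- *Bogovskii's theorem* [12, Theorem III.3.1]. On the annulus $\{1<|x|<2\}$, every mean-zero $f\in L^2$ equals $\operatorname{div}z$ for some $z\in H^1_0$ with $\|z\|_{H^1}\le C\|f\|_{L^2}$.

Finally, a radial biharmonic function in a ball has the form $\alpha+\beta|x|^2$. Averaging over rotations therefore gives the mean value formula
$$(H)_{B(x,s)}=H(x)+\tfrac{s^2}{10}\Delta H(x)\tag{4}$$
for $H$ biharmonic near $\overline{B(x,s)}$. Here $(H)_\omega$ denotes the mean over $\omega$.

## 3. Three lemmas

**Lemma 1 (one ball).** *The kernel $\mathcal M$ is biharmonic away from $0$. For $A\in\mathbb S$ and bounded, compactly supported $f$,*
$$P(fA)=-\tfrac3{4\pi}\,\mathcal M\star(fA).\tag{5}$$
*For every ball $B$, we have $P(1_BA)=\frac25A$ on $B$.*

*Proof.* For a scalar distribution $\psi$, put $L\psi=A\nabla\Delta\psi-\nabla(A:\nabla^2\psi)$. Then
$$\operatorname{div}L\psi=0,\qquad\Delta L\psi=\operatorname{div}(A\,\Delta^2\psi)-\nabla(A:\nabla^2\Delta\psi).$$
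Let $\Gamma=-|x|/(8\pi)$, so that $\Delta^2\Gamma=\delta$. We have $\nabla\Delta\Gamma=\frac{x}{4\pi|x|^3}$ and $A:\nabla^2\Gamma=\frac{Ax\cdot x}{8\pi|x|^3}$, whence $L\Gamma=\frac3{8\pi}k_A$. In particular, $\mathcal M$ is biharmonic away from $0$.

Set $\psi=\Gamma*f$ and $v=L\psi=\frac3{8\pi}k_A*f$. The field $v$ is bounded and decays like $|x|^{-2}$, so $v\in L^2\cap L^6$. Since $\Delta^2v=Lf$ and $L$ is homogeneous of order three, Plancherel's theorem gives $\nabla v\in L^2$. Thus $v\in V$. Moreover, $\operatorname{div}(2Dv-fA)$ is a gradient, so $2Dv-fA$ is orthogonal to $\mathcal E$. Hence $P(fA)=2Dv$, which is (5).

If $f=1_B$ with $B$ centred at $0$, then $\psi-|x|^4/120$ is radial and biharmonic in $B$, so $L$ annihilates it there. On $B$ we get $v=L(|x|^4/120)=\frac13Ax-\frac2{15}Ax=\frac15Ax$. ∎

**Lemma 2 (extension).** *Let $\omega\supset\mathcal B_n$ be a finite union of balls whose concentric doubles are disjoint. Then $\|Q_nF\|\le C\|F\|_\omega$ for all $F\in\mathcal E$, with $C$ universal.*

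*Proof.* Write $F=Dv$ and consider one of the balls, rescaled to $B(0,1)$. Subtract the rigid motion given by Korn's inequality, and extend the result to $w\in H_0^1(B(0,2))^3$ with $\|w\|_{H^1}\le C\|F\|_{B(0,1)}$. The divergence of $w$ is supported in the annulus and has mean zero. By Bogovskii's theorem we can make $w$ divergence-free, keeping the bound and changing $w$ only in the annulus.

Scale back and add the strains of these fields, which have disjoint supports. We obtain $F'\in\mathcal E$ with $F'=F$ on $\omega$ and $\|F'\|\le C\|F\|_\omega$. Since $F-F'$ vanishes on $\mathcal B_n$, we have $Q_nF=Q_nF'$. ∎

Put $\ell=cn^{-1/3}/8$ and $\lambda_*=\frac{4\pi}3(c/8)^3$. The centres are at least $8\ell$ apart, and $(r/\ell)^3=\lambda/\lambda_*$.

**Lemma 3 (many balls).** *Let $\lambda\le\lambda_*$ and $A_1,\dots,A_n\in\mathbb S$. Set*
$$\tau=\frac52\sum_iA_i1_{B_i},\qquad N_n=\frac1n\sum_i|A_i|^2,\qquad W_n=\frac{75}{16\pi n^2}\sum_{i\ne j}\mathcal M(x_i-x_j)A_j:A_i .$$
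*Then*
$$\sum_i\|P\tau-A_i\|_{B_i}^2\le C\lambda^3N_n,\tag{6}$$
$$\|P\tau\|^2=\tfrac52\lambda N_n-\lambda^2W_n+O(\lambda^{8/3}N_n).\tag{7}$$

*Proof.* We let the radius vary. For $0<s\le4\ell$, set $\tau_s=\frac52\sum_iA_i1_{B(x_i,s)}$ and $\lambda_s=\frac{4\pi}3ns^3$. The functions
$$H_i(x)=\frac{15}{8\pi n}\sum_{j\ne i}\mathcal M(x-x_j)A_j,\qquad H_i^s=H_i+\tfrac{s^2}{10}\Delta H_i$$
are biharmonic in $B(x_i,8\ell)$. The balls $B(x_j,s)$ are disjoint. Lemma 1, with (4) applied to the terms $j\ne i$, gives the exact formula
$$P\tau_s=A_i-\lambda_sH_i^s\qquad\text{on }B(x_i,s).\tag{8}$$

First take $s\in\{2\ell,4\ell\}$. Then $\lambda_s\ge\lambda_*$, so (8) and $\|P\|\le1$ give
$$\sum_i\|H_i^s\|^2_{B(x_i,2\ell)}\le\lambda_*^{-2}\,\big\|\tfrac25\tau_s-P\tau_s\big\|^2\le C\ell^3\sum_i|A_i|^2 .$$
For $x\in B(x_i,\ell)$, formula (4) and the Cauchy–Schwarz inequality give
$$|H_i^s(x)|=\big|\tfrac43(H_i^s)_{B(x,\ell/2)}-\tfrac13(H_i^s)_{B(x,\ell)}\big|\le C\ell^{-3/2}\|H_i^s\|_{B(x_i,2\ell)}.$$
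Since $H_i=\frac13(4H_i^{2\ell}-H_i^{4\ell})$ and $\ell^2\Delta H_i=\frac56(H_i^{4\ell}-H_i^{2\ell})$, it follows that
$$\frac1n\sum_im_i^2\le CN_n,\qquad\text{where }\ m_i=\sup_{B(x_i,\ell)}\big(|H_i|+\ell^2|\Delta H_i|\big).\tag{9}$$

Now take $s=r\le\ell$. By (8), $|P\tau-A_i|\le\lambda m_i$ on $B_i$. As $|B_i|=\lambda/n$, estimate (9) proves (6). Averaging (8) over $B_i$ with (4), we also get
$$\|P\tau\|^2=\langle P\tau,\tau\rangle=\frac{5\lambda}{2n}\sum_iA_i:\Big(A_i-\lambda H_i(x_i)-\frac{\lambda r^2}5\Delta H_i(x_i)\Big).$$
The first two terms give $\frac52\lambda N_n-\lambda^2W_n$. By (9), the third is at most $\lambda^2(r/\ell)^2\,\frac1n\sum_i|A_i|m_i\le C\lambda^{8/3}N_n$ in absolute value. ∎

## 4. Proof of the theorem

**Step 1: the limit operator.** Define $G\in\mathcal E$ by $2\langle G,D\phi\rangle=\int g\cdot\phi$ for all $\phi\in V$, and define $G_n$ from $g_n$ in the same way. By Sobolev's inequality, $\|G\|\le C\|g\|_{L^{6/5}}$ and $G_n\to G$ in $L^2$. Equation (1) says that $Du_n=(1-Q_n)G_n$, so $(u_n)$ is bounded in $V$.

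Let $u_n\rightharpoonup u_\lambda$ along a subsequence. Since $\|Q_n\|\le1$ and $\mathcal E$ is separable, a further subsequence of $Q_n$ converges in the weak operator topology to a bounded symmetric operator $Q$ on $\mathcal E$. Then
$$Du_\lambda=(1-Q)G.$$

Define a symmetric operator $T$ on $\mathcal E$ by
$$TF=P\big((\tfrac52\lambda\rho+\lambda^2\mu_2)F\big).$$
It satisfies $\|TF\|\le C(\lambda+\lambda^2)\|F\|_K$. We will show that, for all $F\in\mathcal E$,
$$\big|\big\langle(1+T)(1-Q)G-G,\,F\big\rangle\big|\le C\min(\lambda^{8/3},\lambda^2)\,\|G\|\,\|F\|_K.\tag{10}$$

For $\lambda>\lambda_*$ this is immediate. The inner product equals $\langle(1-Q)G,TF\rangle-\langle G,QF\rangle$, and Lemma 2 with $\omega=K$ gives $\|QF\|\le C\|F\|_K$. In Steps 2 and 3 we assume $\lambda\le\lambda_*$.

**Step 2: the quadratic form of $Q$.** Let $E\in\mathcal E$ be smooth and compactly supported. Apply Lemma 3 with $A_i=E(x_i)$.

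Since $\tau$ vanishes outside $\mathcal B_n$, the field $P\tau$ is orthogonal to every strain that vanishes on $\mathcal B_n$. Thus $Q_nP\tau=P\tau$. Expanding the last square below gives the key identity
$$\langle Q_nE,E\rangle=2\langle E,\tau\rangle-\|P\tau\|^2+\|Q_n(E-P\tau)\|^2.\tag{11}$$

Let $n\to\infty$ with $\lambda$ and $E$ fixed. We have $|E-A_i|\le r\|\nabla E\|_\infty$ on $B_i$, and $r\to0$. Hence $2\langle E,\tau\rangle=5\lambda N_n+o(1)$. Lemma 2 with $\omega=\mathcal B_n$, followed by (6), gives
$$\|Q_n(E-P\tau)\|^2\le C\|E-P\tau\|^2_{\mathcal B_n}\le C\lambda^3N_n+o(1).$$
Inserting these two relations and (7) into (11), we obtain
$$\langle Q_nE,E\rangle=\tfrac52\lambda N_n+\lambda^2W_n+O(\lambda^{8/3}N_n)+o(1).$$

By (A0), $N_n\to\langle\rho E,E\rangle\le C\|E\|_K^2$. By (A2), applied to the components of $E$ in a basis of $\mathbb S$, and by (5),
$$W_n\to\langle\mu_2E,E\rangle+\tfrac{75}{16\pi}\langle\mathcal M\star(\rho E),\rho E\rangle=\langle\mu_2E,E\rangle-\tfrac{25}4\|P(\rho E)\|^2 .$$
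Also $\|TE\|^2=\frac{25}4\lambda^2\|P(\rho E)\|^2+O(\lambda^3\|E\|_K^2)$. Therefore
$$\langle QE,E\rangle=\langle TE,E\rangle-\|TE\|^2+O\big(\lambda^{8/3}\|E\|_K^2\big).\tag{12}$$
By density, (12) holds for all $E\in\mathcal E$.

**Step 3: polarization.** By (12), the symmetric operator $Z=Q-T+T^2$ satisfies $|\langle ZE,E\rangle|\le C\lambda^{8/3}\|E\|_K^2$. Apply this to $tE\pm t^{-1}F$, subtract, and optimise over $t>0$. This gives
$$|\langle ZE,F\rangle|\le C\lambda^{8/3}\|E\|_K\|F\|_K\qquad(E,F\in\mathcal E).$$
Since $(1+T)(1-Q)-1=T^3-(1+T)Z$, the left side of (10) equals
$$\big|\langle G,T^3F\rangle-\langle ZG,F+TF\rangle\big|\le C(\lambda^3+\lambda^{8/3})\,\|G\|\,\|F\|_K .$$
This proves (10).

**Step 4: the equation.** By (10), the linear form $F\mapsto2\langle(1+T)Du_\lambda-G,F\rangle$ on $\mathcal E$ depends only on $F|_K$ and is bounded for $\|\cdot\|_K$. By Riesz's theorem it equals $\langle\Sigma_\lambda,F\rangle$ for some $\Sigma_\lambda\in L^2(K;\mathbb S)$ satisfying (3). Extend $\Sigma_\lambda$ by zero. Taking $F=D\phi$ gives
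$$2\int\big(1+\tfrac52\lambda\rho+\lambda^2\mu_2\big)Du_\lambda:D\phi=\int g\cdot\phi+\int\Sigma_\lambda:D\phi\qquad\text{for all }\phi\in V.$$
De Rham's theorem provides the pressure in (2). ∎

**Remark.** Suppose $\lambda^2\|\mu_2\|_\infty\le\mu/2$. Then (2) with $R_\lambda=0$ is coercive and has a unique solution $\bar u\in V$. Testing the difference of the two equations with $u_\lambda-\bar u$ gives
$$\mu\,\|D(u_\lambda-\bar u)\|_{L^2}\le\|\Sigma_\lambda\|_{L^2}\le C\lambda^{8/3}\|g\|_{L^{6/5}}.$$
The corresponding estimate in [1] is $O(\lambda^{7/3})$ in $\dot W^{1,p}$ with $p\le3/2$.
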